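\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\numberwithin{equation}{section}
\setlist{leftmargin=1.7em,itemsep=2pt}

\newcommand{\mpl}{m_{\rm pl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tk}{T_{\rm kin}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Ocal}{\mathcal{O}}

\title{\boldmath Particle--antiparticle asymmetry from a spacetime vacuum of arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Massive pairs drawn from the spacetime vacuum acquire a charge asymmetry if their production violates a U(1) symmetry and is biased by a chemical potential $\mu$. The asymmetry per particle was recently found to be $\mu/T_S$, assuming that the vacuum is a thermal reservoir whose temperature $T_S$ is a free multiple of $H/2\pi$. We remove both the assumption and the parameter. For any spectrum of the reservoir we derive a charge equation that is exact to first order in $\mu$, at any distance from equilibrium. Its attractor obeys the sum rule $\delta=\mu\langle\Omega/p^2+1/\Omega\rangle$, an average over the energies $\Omega$ and momenta $p$ of the pairs. Hence $\delta/\mu>n/3P$ for every distribution, and $\delta/\mu\le n/P$ for every log-concave one, with $n$ and $P$ the number density and pressure. Both constants are optimal. Even classical noise generates an asymmetry. If the reservoir is thermal, the cosmic history fixes $T_S\simeq M/(23\text{--}41)$ at freeze-out for pair masses $M=10^{14}$--$10^{18}$\,GeV, and it excludes the Gibbons--Hawking value. For the bias $\mu=c_a\dot R/R$ and fast charge violation, the observed baryon asymmetry then determines $c_a$ from the mass alone, with $|c_a|\simeq1.4$ at $M=10^{17}$\,GeV.
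}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}

\paragraph{Baryogenesis from a time-dependent bias.} A coupling $\partial_\mu\theta\,J^\mu$ to a non-conserved current favours one sign of the charge whenever $\mu=\dot\theta\neq0$. The function $\theta$ may be a rolling field~\cite{CohenKaplan} or a function of the curvature~\cite{Davoudiasl}, and either can account for the measured ratio $n_B/s\simeq8.7\times10^{-11}$~\cite{Planck}. The asymmetry has been computed in two settings.
\begin{itemize}
\item \emph{Thermal media.} Kinetic treatments take the distributions to be thermal up to chemical potentials~\cite{ADN,DJR}, also when the bias varies rapidly~\cite{Mandel}. The temperature can be that of a horizon~\cite{Hook,ModakSingleton}.
\item \emph{Coherent backgrounds.} A prescribed classical field can create particles and antiparticles in unequal numbers~\cite{DFRS,Funakubo,EnomotoMatsuda}. The result depends on the time profile of the field.
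\end{itemize}
A fluctuating reservoir that creates and annihilates particles, but is not thermal, belongs to neither setting.

\paragraph{Pairs from the spacetime vacuum.} Such a reservoir appears in Xue's scenario, where a decaying cosmological term feeds massive pairs that dominate the Universe before reheating~\cite{XueRate}. Reference~\cite{XueAsym}, the closest earlier work, adds a U(1)-violating coupling and the bias $\theta=c_a\ln|R|$. It finds that the asymmetry per particle approaches
\begin{equation}
  \delta_{\rm eq}=\mu/T_S,\qquad T_S=\tau_SH/2\pi,
  \label{eq:old}
\end{equation}
and that the observed $n_B/s$ requires $|c_a|/\tau_S\simeq(0.65$--$1.0)\times10^{-4}$. This result assumes the Kubo--Martin--Schwinger (KMS) condition for the vacuum fluctuations. The number $\tau_S$ is expected there to be of order one, and its calculation is left to a microscopic theory. Thus $c_a$ itself is undetermined, and the asymmetry is unknown if the vacuum is not thermal.

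\paragraph{Issues addressed in this article.}
\begin{enumerate}[label=(\roman*)]
\item \emph{No thermal assumption.} Does an attractor exist for a general reservoir? What fixes its sign and size?
\item \emph{No free temperature.} Which $T_S$ is compatible with the density of the pairs, and which $c_a$ follows?
\end{enumerate}

\paragraph{Main results.}
\begin{itemize}
\item \emph{Charge equation} (Sect.~\ref{sec:charge}). To first order in $\mu$, the spectrum of the reservoir can be eliminated in favour of the pair distribution and one relaxation rate. The resulting equation contains a source that survives at infinite temperature.
\item \emph{Sum rule and bounds} (Sect.~\ref{sec:attractor}). Equation~\eqref{eq:old} generalises to
\begin{equation}
  \delta_{\rm eq}=\mu\Big\langle\frac{\Omega}{p^2}+\frac1\Omega\Big\rangle\equiv\eta\,\frac{\mu}{\Tk},\qquad \Tk\equiv\frac Pn .
  \label{eq:main}
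\end{equation}
We prove that $\eta>1/3$ always, and that $\eta\le1$ for log-concave distributions.
\item \emph{Temperature} (Sect.~\ref{sec:temp}). For a thermal reservoir, $T_S$ is a known function of $M$ and $H$. Whatever the rates, $\tau_S\gtrsim5\times10^3$ is necessary.
\item \emph{Yield} (Sect.~\ref{sec:yield}). We obtain $n_B/s$ analytically. It determines $|c_a|$ in terms of $M$ for a thermal reservoir, and bounds it in terms of $M$ and the equation of state for a general one.
\end{itemize}

\paragraph{Outline.} Section~\ref{sec:frame} states the kinetic equations and solves the background. Sections~\ref{sec:charge}--\ref{sec:yield} derive the four results in order, and Sect.~\ref{sec:concl} summarises them with their limitations. The appendices prove the stability of the attractor and evaluate two background integrals.

\paragraph{Conventions.} We set $\hbar=c=k_B=1$ and $\mpl=2.435\times10^{18}\GeV$. A prime is a derivative with respect to $x=\ln a$, and $\epsilon=-\dot H/H^2$. The physical momentum is $p$, and $\Omega=(p^2+M^2)^{1/2}$. For $g_*$ degenerate complex fields we write
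\begin{equation}
  \int_p\equiv g_*\!\int\!\frac{\dd^3p}{(2\pi)^3}=\frac{g_*}{2\pi^2}\int_M^\infty p\,\Omega\,\dd\Omega .
  \label{eq:measure}
\end{equation}

\section{Framework: kinetic equations and background}\label{sec:frame}

\subsection{Lagrangian and kinetic equations}\label{sec:kin}

\paragraph{Couplings.} We use the effective theory of Ref.~\cite{XueAsym},
\begin{equation}
  \frac{\mathcal L}{\sqrt{-g}}=-|\partial\Phi|^2-M^2|\Phi|^2-\delta\Ocal_S|\Phi|^2-\frac{g_c}{2}\,\delta\Ocal_S\big(\Phi^2+\Phi^{*2}\big)+\partial_\mu\theta\,J^\mu+\dots,
  \label{eq:L}
\end{equation}
where $J^\mu$ is the U(1) current. The dots include Yukawa decays of rate $\Gamma$, which pass the charge to light fermions. Curvature corrections to the mass are negligible for $M\gg H$. The vacuum enters through
$S(\omega)=\int\dd t\,e^{i\omega t}\langle\delta\Ocal_S(t)\,\delta\Ocal_S(0)\rangle\ge0$.
We assume no relation between $S(\omega)$ and $S(-\omega)$.

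The sign of the last term is chosen so that $\mu=\dot\theta>0$ favours particles. The rotation $\Phi\to e^{i\theta}\Phi$ removes this term, up to a mass shift of order $\mu^2$, and multiplies $\Phi^2$ by $e^{2i\theta}$. Creating $\Phi\Phi^*$, $\Phi\Phi$ or $\Phi^*\Phi^*$ therefore draws the energy $2\Omega$, $2(\Omega-\mu)$ or $2(\Omega+\mu)$ from the reservoir.

\paragraph{Kinetic equations.} Let $f_\pm$ be the isotropic occupations of particles and antiparticles, and define
\begin{equation}
  C(E,f)=S(-2E)\,(1+f)^2-S(2E)\,f^2 .
  \label{eq:C}
\end{equation}
The golden rule gives, along each comoving mode,
\begin{equation}
  \dot f_\pm+\Gamma f_\pm=\frac{1}{4\Omega^2}\Big[S(-2\Omega)(1+f_+)(1+f_-)-S(2\Omega)f_+f_-+g^2\,C(\Omega\mp\mu,f_\pm)\Big].
  \label{eq:kin}
\end{equation}
Here $g^2\propto g_c^2$ is the relative weight of the same-sign channel, and we set $\kappa=g^2/(1+g^2)$. The quantities $g$, $\mu$ and $S$ may depend slowly on time. The equations of Ref.~\cite{XueAsym} are the special case in which $S(-\omega)=e^{-\omega/T_S}S(\omega)$ and $S(+\omega)$ is flat near $2\Omega$, with $g^2=2g_c^2$.

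\paragraph{Assumptions.} Equation~\eqref{eq:kin} is our starting point. It shares three assumptions with Ref.~\cite{XueAsym}.
\begin{enumerate}[label=(A\arabic*),leftmargin=2.4em]
\item The reservoir creates and annihilates quanta of opposite momenta. Its spectrum is smooth and varies little over an interval equal to the relaxation rate.
\item Only occupations are evolved. Coherence between $\Phi$ and $\Phi^*$, and their direct conversion into each other, are omitted. This is appropriate if the two couplings involve uncorrelated copies of $\delta\Ocal_S$, with no power near $\omega=0$.
\item The bias does not react on the metric, and both channels stop when the cosmological term is exhausted.
\end{enumerate}

\subsection{The pair-dominated episode}\label{sec:bg}

\paragraph{Parameters.} In this epoch, called the $\mathcal M$-episode, the pairs are non-relativistic and track the density~\cite{XueRate,XueAsym}
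\begin{equation}
  \rho_M=2\chi m^2H^2\equiv3\alpha\,\mpl^2H^2,\qquad m^2=g_*M^2 .
  \label{eq:track}
\end{equation}
We take the baseline of Ref.~\cite{XueAsym}: $\chi=9.9\times10^{-4}$, $m=37.9\,\mpl$, $\Gamma=10^{-12}m=9.2\times10^7\GeV$ and $T_{\rm RH}=6.2\times10^{12}\GeV$. Then $\alpha=0.948$. The episode lasts $L\simeq5.2$ e-folds, and the relaxation rate of the pairs is $\Gamma_M\gg H$. Avoiding inverse decays requires $M\gtrsim10\,T_{\rm RH}$. We ignore the one per cent of $\rho_M$ that Ref.~\cite{XueAsym} assigns to a neutral polarisation.

\paragraph{The bias.} Put $\varrho=\rho_R/3\mpl^2H^2$ and $\gamma=\Gamma/H$. The Friedmann equations and $\dot\rho_R+4H\rho_R=\Gamma\rho_M$ become
\begin{equation}
  \epsilon=\tfrac32\alpha+2\varrho,\qquad \gamma'=\epsilon\gamma,\qquad \varrho'=\alpha\gamma-(4-2\epsilon)\varrho .
  \label{eq:bg}
\end{equation}
With $R=6H^2(2-\epsilon)$ and $\theta=c_a\ln|R|$ we obtain
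\begin{equation}
  \mu=-c_abH,\qquad b=2\epsilon+\frac{\epsilon'}{2-\epsilon}=3\alpha+\frac{2\alpha\gamma}{2-\epsilon}>0,\qquad b'=(b-3\alpha)(b-\epsilon).
  \label{eq:b}
\end{equation}

\paragraph{Freeze-out.} The cosmological term vanishes at $\varrho=1-\alpha$. We label this moment by $\Lambda$. Solving \eqref{eq:bg} as a power series in $\sigma=\alpha\gamma/(4-\tfrac32\alpha)$ gives $\varrho=\sigma+\tfrac12\sigma^2+O(\sigma^3)$, and deviations from this solution redshift away. Therefore
\begin{equation}
\begin{gathered}
  \gamma_\Lambda\simeq\Big(\frac4\alpha-\frac32\Big)\Big[(1-\alpha)-\tfrac12(1-\alpha)^2\Big]=0.138,\qquad H_\Lambda=6.7\times10^8\GeV,\\
  \epsilon_\Lambda=2-\tfrac12\alpha=1.53,\qquad b_\Lambda=3\alpha+4\gamma_\Lambda=3.40 .
\end{gathered}
\label{eq:freeze}
\end{equation}
As a check, inserting this in \eqref{eq:old} gives $\delta=-21.3\,c_a/\tau_S$. The numerical integration of Ref.~\cite{XueAsym} gives $-21.4\,c_a/\tau_S$.

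\section{Charge equation for an arbitrary spectrum}\label{sec:charge}

\subsection{Elimination of the spectrum}

Write $f_\pm=f\pm\tfrac12\Delta$ with $\Delta=O(\mu)$. At zeroth order, \eqref{eq:kin} gives the net production rate of a mode,
\begin{equation}
  \Pi\equiv\dot f+\Gamma f=\frac{1+g^2}{4\Omega^2}\,C(\Omega,f).
  \label{eq:Pi}
\end{equation}
The neutral channel cancels in the difference of the two equations, which at first order reads
\begin{equation}
  \dot\Delta+\Gamma\Delta=\frac{g^2}{4\Omega^2}\big[\Delta\,\partial_fC-2\mu\,\partial_EC\big]_{E=\Omega}.
  \label{eq:lin}
\end{equation}
Exchanging $f_+\leftrightarrow f_-$ is equivalent to $\mu\to-\mu$, so the next term is of order $\mu^3$.

The bias acts through $\partial_EC$, which contains the unknown slopes of the spectrum. However, \eqref{eq:Pi} holds for all modes at once, so we can differentiate it with respect to $\Omega$ at fixed time:
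\begin{equation}
  \partial_EC=\frac{4}{1+g^2}\,\partial_\Omega(\Omega^2\Pi)-\partial_fC\;\partial_\Omega f .
\end{equation}
Substitution in \eqref{eq:lin} gives
\begin{equation}
  \boxed{\;\dot\Delta+\Gamma\Delta=-\lambda\,\big(\Delta+2\mu\,\partial_\Omega f\big)-\frac{2\kappa\mu}{\Omega^2}\,\partial_\Omega(\Omega^2\Pi)\;}
  \label{eq:exact}
\end{equation}
with
\begin{equation}
  \lambda=-\frac{g^2\,\partial_fC}{4\Omega^2}=\frac{g^2}{2\Omega^2}\big[S(2\Omega)f-S(-2\Omega)(1+f)\big].
  \label{eq:lambda}
\end{equation}
We have not assumed that $f$ is small, thermal or stationary. Apart from the rate $\lambda$, the reservoir enters only through the distribution that it produces.

\subsection{Macroscopic form}

Let $n=2\int_pf$ and $n_Q=\int_p\Delta$, and let $\langle\cdot\rangle$ be the average with weight $f$. We integrate by parts in \eqref{eq:measure}, using
\begin{equation}
  \partial_\Omega(p\Omega)=p\Omega\Big(\frac{\Omega}{p^2}+\frac1\Omega\Big),\qquad \partial_\Omega\frac p\Omega=\frac{M^2}{p\,\Omega^2}.
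\end{equation}
The boundary terms vanish at $p=0$, and at infinity for distributions that decay. The first identity gives
\begin{equation}
  -2\int_p\partial_\Omega f=\beta\,n,\qquad \beta\equiv\Big\langle\frac{\Omega}{p^2}+\frac1\Omega\Big\rangle .
  \label{eq:beta}
\end{equation}
The second turns \eqref{eq:exact} into
\begin{equation}
  \dot n_Q+(3H+\Gamma)\,n_Q=-\int_p\lambda\,\big(\Delta+2\mu\,\partial_\Omega f\big)+2\kappa\mu\int_p\frac{M^2}{\Omega\,p^2}\,\Pi .
  \label{eq:macro}
\end{equation}
The two terms have different origins.
\begin{itemize}
\item \emph{Relaxation.} If $\lambda$ is replaced by a mode average $\Gamma_C$, the first term is $-\Gamma_C(n_Q-\mu\beta n)$. This is the term of Ref.~\cite{XueAsym}, with $\beta$ in place of $1/T_S$.
\item \emph{Direct production.} The second term is absent there, and it requires no annihilation. When the pairs track the background, $\Pi\sim Hf$ and $\Gamma_C=\kappa\Gamma_M$, so it is a correction of relative order $H/\Gamma_M$. It dominates while pairs accumulate.
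\end{itemize}

\subsection{Asymmetry from classical noise}

Classical noise has $S(\omega)=S(-\omega)$, which corresponds to infinite temperature. Then $C=S(-2E)(1+2f)\simeq S(-2E)$ as long as $f_\pm\ll1$. We integrate the difference of Eqs.~\eqref{eq:kin} and change variable to $E=\Omega\mp\mu$ in the two terms. Without expanding in $\mu$,
\begin{equation}
  \dot n_Q+(3H+\Gamma)\,n_Q=\frac{g^2g_*}{8\pi^2}\int\dd E\;S(-2E)\,\big[v(E+\mu)-v(E-\mu)\big].
  \label{eq:noise}
\end{equation}
Here $v(E)=(1-M^2/E^2)^{1/2}$ for $E>M$, and $v=0$ otherwise. This function is non-decreasing, so the source has the sign of $\mu$. It is non-zero whenever the noise has power above threshold.

The physical reason is phase space: a given fluctuation creates $\Phi\Phi$ further above threshold than $\Phi^*\Phi^*$. The requirement of an asymmetric spectrum, stated in Sects.~4.3--4.4 of Ref.~\cite{XueAsym}, is therefore not necessary.

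\section{Attractor, sum rule and bounds}\label{sec:attractor}

\subsection{The attractor}

Suppose now that $S(2E)>S(-2E)>0$, so that annihilation can balance production. The unbiased stationary occupation is~\cite{XueRate}
\begin{equation}
  F(E)=\Big[\big(S(2E)/S(-2E)\big)^{1/2}-1\Big]^{-1}.
  \label{eq:F}
\end{equation}
This can be any positive function. In the language of quantum noise, each frequency has its own effective temperature~\cite{Clerk}.

\paragraph{Mode by mode.} Hold the coefficients of \eqref{eq:kin} fixed and set $\Gamma=0$. Appendix~\ref{app:stab} proves that, for any $g>0$, any initial occupations and small enough $\mu$, the solution converges to a stationary state with $f=F+O(\mu^2)$. In this state $\Pi=0$, so \eqref{eq:exact} gives
\begin{equation}
  \Delta_{\rm eq}=-2\mu\,\partial_\Omega F+O(\mu^3).
  \label{eq:Deq}
\end{equation}
Evaluating \eqref{eq:lambda} at $f=F$ gives the rates of approach of $f$ and $\Delta$,
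\begin{equation}
  \Gamma_{M,p}=\frac{1+g^2}{2\Omega^2}\sqrt{S(2\Omega)S(-2\Omega)},\qquad \lambda=\kappa\,\Gamma_{M,p}.
  \label{eq:rates}
\end{equation}
With expansion and decays, \eqref{eq:Deq} receives corrections of order $(H+\Gamma)/\lambda$. We call the charge channel \emph{fast} if this ratio is small for the modes that carry the density and the charge.

\paragraph{Sum rule.} Equations \eqref{eq:beta} and \eqref{eq:Deq} give the asymmetry per particle,
\begin{equation}
  \boxed{\;\delta_{\rm eq}=\frac{n_Q}{n}=\mu\beta=\mu\,\Big\langle\frac{\Omega}{p^2}+\frac1\Omega\Big\rangle\;}
  \label{eq:sum}
\end{equation}
to first order in $\mu$. It does not depend on $g$ or on the strength of the fluctuations. For $F\propto e^{-\Omega/T_S}$, Eq.~\eqref{eq:beta} gives $\beta=1/T_S$, and \eqref{eq:old} is recovered.

The integral \eqref{eq:beta} is familiar as the static susceptibility that sets the Debye mass of a non-thermal plasma~\cite{BdVS}. What we have shown is that it also fixes the end point of the charge-violating kinetics, although no equilibrium ensemble is available.

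\paragraph{Sign.} Modes on which $F$ increases carry a charge of sign opposite to $\mu$. The total nevertheless has the sign of $\mu$ for every reservoir, because the quantity averaged in \eqref{eq:sum} is positive.

\subsection{Bounds from the pressure}\label{sec:bounds}

Let $u=p^2/3\Omega$, which increases with $\Omega$. The kinetic temperature is $\Tk=P/n=\langle u\rangle$. Solving $\Omega^2-3u\Omega-M^2=0$ shows that
\begin{equation}
  \beta=\langle\varphi(u)\rangle,\qquad \varphi(u)=\frac1{3u}+\frac{\sqrt{9u^2+4M^2}-3u}{2M^2}.
\end{equation}
Both terms of $\varphi$ are positive and convex for $u>0$. Two bounds follow.

\paragraph{Lower bound, for every $F$.} By Jensen's inequality,
\begin{equation}
  \beta\ge\varphi(\Tk)>\frac1{3\Tk}.
  \label{eq:lower}
\end{equation}
A thin shell in momentum saturates the first inequality. The second becomes sharp as $\Tk/M\to0$.

\paragraph{Upper bound, for log-concave $F$.} If $\ln F$ is concave in $\Omega$, then
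\begin{equation}
  \beta\le\frac1{\Tk}.
  \label{eq:upper}
\end{equation}
The proof uses the classical method of counting sign changes~\cite{KarlinNovikoff}.
\begin{enumerate}[label=(\roman*)]
\item Choose $F_0=Ae^{-\Omega/\Tk}$ with the same $n$ as $F$. Since $\partial_\Omega(p^3/3)=p\Omega$, an integration by parts shows that $F_0$ has pressure $n\Tk$. Hence $D=F-F_0$ obeys $\int_pD=\int_puD=0$.
\item Suppose $D\not\equiv0$. The function $\ln F-\ln F_0$ is concave, so $D$ is positive on a single interval. If $D$ changed sign only once, at $u_1$, then $(u-u_1)D$ would have a fixed sign and zero integral, which is impossible. So $D>0$ between two points $0<u_1<u_2<\infty$, and $D\le0$ outside.
\item Let $\ell(u)$ be the linear function equal to $\varphi$ at $u_1$ and $u_2$. By convexity, $\varphi-\ell\le0$ between these points and $\varphi-\ell\ge0$ outside. Thus $\int_p\varphi D=\int_p(\varphi-\ell)D\le0$.
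\end{enumerate}
Since $F_0$ has $\beta=1/\Tk$, this proves \eqref{eq:upper}, and $F_0$ saturates it.

For dilute pairs, $F\simeq[S(-2\Omega)/S(2\Omega)]^{1/2}$ up to relative corrections $O(F)$. Log-concavity then means that $\ln[S(\omega)/S(-\omega)]$ is convex. This covers thermal spectra, Gaussian peaks in $F$ and flat bands. In this whole class,
\begin{equation}
  \delta_{\rm eq}=\eta\,\frac{\mu}{\Tk},\qquad \frac13<\eta\le1 .
  \label{eq:eta}
\end{equation}
The pressure per particle thus fixes the asymmetry to within a factor of three.

\paragraph{A non-thermal example.} Reference~\cite{XueRate} obtains the density \eqref{eq:track} from the occupation $H^2p^4/16\Omega^6$, cut off at $p=cM$. The baseline $\chi$ corresponds to $c\simeq1.64$. Suppose the reservoir holds the pairs at this occupation, with the cut-off understood as the limit of a smooth one. The occupation increases for $p<\sqrt2M$, so no positive temperature describes it, and \eqref{eq:old} does not apply. The sum rule gives
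\begin{equation}
  \beta M=\frac{\int_0^c y^4(1+2y^2)(1+y^2)^{-7/2}\,\dd y}{\int_0^c y^6(1+y^2)^{-3}\,\dd y}\simeq\frac{0.325}{0.190},\qquad \delta_{\rm eq}\simeq1.7\,\frac{\mu}{M}.
\end{equation}
Here $\Tk\simeq0.34M$ and $\eta\simeq0.6$, in agreement with \eqref{eq:eta}.

\section{The temperature of a thermal vacuum}\label{sec:temp}

\paragraph{$T_S$ from the pair density.} Let the reservoir obey the KMS condition, so that $F=(e^{\Omega/T_S}-1)^{-1}$. Because $\Gamma_M\gg H$, the pairs follow this occupation, and it must supply the density \eqref{eq:track}. With $z=M/T_S\gg1$, and up to relative corrections $O(1/z)$,
\begin{equation}
  2g_*M\Big(\frac{MT_S}{2\pi}\Big)^{3/2}e^{-z}=2\chi\,g_*M^2H^2 .
\end{equation}
The unknown degeneracy $g_*$ cancels, and we find
\begin{equation}
  z^{3/2}e^{z}=\frac{M^2}{(2\pi)^{3/2}\chi H^2},\qquad \delta_{\rm eq}=\frac{z\mu}{M}=-c_a\,b\,z\,\frac HM .
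  \label{eq:z}
\end{equation}
The temperature is therefore tied to the mass, and it depends on $H$ only logarithmically. The asymmetry per particle is not constant during the episode, but decreases almost as $H$. Table~\ref{tab:thermal} gives the values at freeze-out.

\paragraph{A bound that holds for any rates.} A colder reservoir cannot maintain the pairs, even if they are out of equilibrium with it. Let $T_S\le T_1$ during $t_0\le t\le t_1$.

On a comoving mode $\Omega$ decreases with time, so $F\le F_1\equiv(e^{\Omega(t_1)/T_1}-1)^{-1}$ throughout the interval. Whenever $f>F_1$, Eq.~\eqref{eq:Pi} gives $\Pi<0$, and so $\dot f\le-\Gamma(f-F_1)$. It follows that
\begin{equation}
  f(t_1)\le F_1+e^{-\Gamma(t_1-t_0)}f(t_0).
\end{equation}
Sum this over the modes, and let $N=a^3n$. The thermal density at $T_1$ must satisfy
\begin{equation}
  n_{\rm th}(T_1)\ge n(t_1)\Big[1-e^{-\Gamma(t_1-t_0)}\frac{N(t_0)}{N(t_1)}\Big].
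\end{equation}
On the background $N\propto a^3H^2$, and \eqref{eq:bg}--\eqref{eq:freeze} give $[\ln(Ne^{\Gamma t})]'=3-3\alpha-4\varrho+\gamma\ge0.085$. Applied to the last e-fold, this gives $n_{\rm th}(T_1)\ge0.08\,n(t_\Lambda)$, and hence $M/T_1\le z_\Lambda+2.6$.

For $T_S=\tau_SH/2\pi$ we may take $T_1=\tau_Se^{\epsilon_\Lambda}H_\Lambda/2\pi$. Then
\begin{equation}
  \tau_S\ge\frac{2\pi M}{4.6\,(z_\Lambda+2.6)\,H_\Lambda}\gtrsim5\times10^3\qquad(M\gtrsim10\,T_{\rm RH}).
  \label{eq:tau}
\end{equation}
The Gibbons--Hawking value $\tau_S=1$~\cite{GibbonsHawking} is thus incompatible with the pair-dominated episode.

\section{Baryon yield and required bias}\label{sec:yield}

\subsection{Fast charge channel}

\paragraph{Number of charge carriers.} Each non-relativistic quantum has energy $M$, so $n=\rho_M/M$, as in Ref.~\cite{XueRate}. Reference~\cite{XueAsym} divides by the collective mass $m$ instead, which undercounts the quanta by $\sqrt{g_*}$. Its convention is recovered by multiplying our yields by $M/m$.

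\paragraph{Total charge.} The final comoving charge is that of the pairs at freeze-out, plus that already passed to the decay products:
\begin{equation}
  Q=(N\delta)_\Lambda+\int^{t_\Lambda}\Gamma N\delta\,\dd t=(N\delta)_\Lambda(1+K),\qquad
  K=\gamma_\Lambda\int_{x_\Lambda-L}^{x_\Lambda}\frac{bN\beta}{(bN\beta)_\Lambda}\,\dd x .
  \label{eq:K}
\end{equation}
We used $\delta=-c_abH\beta$ and counted decays from the start of the episode. Since $b$ and $\beta$ are positive, $K>0$ for every reservoir. Appendix~\ref{app:bg} shows that $K<0.5$ if $\beta$ does not decrease with time, and that $K\simeq0.4$ in the thermal case.

The same appendix gives the ratio of the comoving pair energy at freeze-out to the final entropy, $\Theta\simeq5.2\times10^{12}\GeV$. The charge per entropy is therefore
\begin{equation}
  \boxed{\;Y_Q=-c_a\,(1+K)\,\frac{b_\Lambda H_\Lambda\Theta}{M}\,\beta_\Lambda\simeq-120\,c_a\,(1+K)\,\frac{\beta_\Lambda T_{\rm RH}^3}{M\,\mpl}\;}
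  \label{eq:Y}
\end{equation}
The second form holds at fixed $\alpha$, because $H_\Lambda\propto\Gamma\propto T_{\rm RH}^2$ and $\Theta\propto T_{\rm RH}$. The baryon asymmetry is $n_B/s=c_BY_Q$, where $c_B=1$ if the charge is $B$, and $c_B=28/79$ if it is $B-L$~\cite{HarveyTurner}.

\paragraph{General reservoir.} Let $w=P/\rho_M\simeq\Tk/M$ at freeze-out, and $M_{17}=M/10^{17}\GeV$. Inserting $\beta_\Lambda=\eta/wM$ and the observed $n_B/s$ in \eqref{eq:Y} gives $c_a<0$ and
\begin{equation}
  c_B|c_a|\simeq\frac{74\,w}{\eta\,(1+K)}\,M_{17}^2,\qquad\text{so that}\qquad
  50\,w\,M_{17}^2\lesssim c_B|c_a|\lesssim220\,w\,M_{17}^2 .
  \label{eq:ca}
\end{equation}
The upper limit holds for every spectrum with a stationary state. The lower limit assumes a log-concave $F$ and a non-decreasing $\beta$.

\paragraph{Thermal reservoir.} Now $\eta=1$, $w=1/z_\Lambda$ and $K\simeq0.4$. No property of the vacuum remains:
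\begin{equation}
  c_B|c_a|\simeq\frac{53}{z_\Lambda}\,M_{17}^2 .
  \label{eq:cath}
\end{equation}
A small coefficient is therefore not a general requirement of the mechanism. The value $|c_a|=1$ gives the observed asymmetry at $M\simeq8\times10^{16}\GeV$ for $c_B=1$, and at $5\times10^{16}\GeV$ for $B-L$. For $c_B=1$ the required asymmetry per particle is $\delta_\Lambda\simeq1.2\times10^{-6}M_{17}$, so the first order in $\mu$ is sufficient.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}ccccc@{}}
\toprule
$M$ [GeV] & $z_\Lambda$ & $T_S$ [GeV] & $2\pi T_S/H_\Lambda$ & $c_B|c_a|$\\
\midrule
$10^{14}$ & $23.3$ & $4.3\times10^{12}$ & $4.0\times10^4$ & $2.3\times10^{-6}$\\
$10^{15}$ & $27.6$ & $3.6\times10^{13}$ & $3.4\times10^5$ & $1.9\times10^{-4}$\\
$10^{16}$ & $32.0$ & $3.1\times10^{14}$ & $2.9\times10^6$ & $1.6\times10^{-2}$\\
$10^{17}$ & $36.4$ & $2.7\times10^{15}$ & $2.6\times10^7$ & $1.4$\\
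$10^{18}$ & $40.9$ & $2.4\times10^{16}$ & $2.3\times10^8$ & $1.3\times10^{2}$\\
\bottomrule
\end{tabular}
\caption{Thermal reservoir at freeze-out, from Eqs.~\eqref{eq:z} and \eqref{eq:cath}. The fourth column is the quantity $\tau_S$, which is a free parameter in Ref.~\cite{XueAsym}.}
\label{tab:thermal}
\end{table}

\subsection{Charge channel of arbitrary speed}

The horizon estimate of Ref.~\cite{XueAsym} gives $\Gamma_C/H=3\epsilon/4\pi\simeq0.34$, which is not fast. For this case we follow that reference in replacing $\lambda$ by a mode-independent $\Gamma_C(t)\ge0$. For $\Gamma_M\gg H$, the comoving charge $q$ of the pairs and the total charge $Q$ obey
\begin{equation}
  \dot Q=-\Gamma_C\,(q-q_{\rm eq}),\qquad \dot q=\dot Q-\Gamma q,\qquad q_{\rm eq}=\mu\beta N .
\end{equation}
Take $\mu>0$ and no initial charge. Then $0\le q\le Q$, so $\dot Q\ge-\Gamma_C(Q-q_{\rm eq})$, and
\begin{equation}
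  Q(t_\Lambda)\ge\int^{t_\Lambda}\dd t\;\Gamma_C\,q_{\rm eq}\,\exp\Big[-\int_t^{t_\Lambda}\Gamma_C\,\dd\bar t\Big].
  \label{eq:slow}
\end{equation}
The product $\mu N$ decreases with time, because \eqref{eq:b} gives $[\ln(bHN)]'\le(b-3\alpha)+3-3\epsilon<0$. If $w\le w_0$ throughout the episode, \eqref{eq:lower} then gives $q_{\rm eq}\ge(\mu N)_\Lambda/3w_0M$. The upper limit in \eqref{eq:ca} extends to
\begin{equation}
  c_B|c_a|\lesssim\frac{220\,w_0\,M_{17}^2}{1-\exp(-\int\Gamma_C\,\dd t)} ,
  \label{eq:caslow}
\end{equation}
for any history of the rate. For the horizon estimate the denominator exceeds $0.82$.

\section{Conclusions and remarks}\label{sec:concl}

We return to the two questions of the introduction.

\paragraph{(i) No thermal assumption.}
\begin{itemize}
\item \emph{Attractor.} It exists for every smooth spectrum that admits a stationary pair distribution, and it is given by the sum rule \eqref{eq:sum}.
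\item \emph{Sign and size.} The asymmetry has the sign of $\mu$ and exceeds $|\mu|/3\Tk$ in magnitude. For log-concave distributions it is at most $|\mu|/\Tk$.
\item \emph{Away from the attractor.} Equation~\eqref{eq:exact} still holds, and even classical noise produces a net charge.
\end{itemize}

\paragraph{(ii) No free temperature.}
\begin{itemize}
\item \emph{Temperature.} For a thermal vacuum, the pair density fixes $T_S$ through \eqref{eq:z} and excludes $T_S\sim H/2\pi$.
\item \emph{Bias.} The observed asymmetry constrains $c_a$ itself, through \eqref{eq:ca}, \eqref{eq:cath} and \eqref{eq:caslow}.
\end{itemize}

\paragraph{Remarks.}
\begin{enumerate}[label=(\roman*)]
\item \emph{Scope.} The results are consequences of \eqref{eq:kin} under (A1)--(A3). We have not derived the U(1)-violating coupling from horizon physics. A non-thermal reservoir that also supplies momentum needs a separate analysis.
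\item \emph{The mass.} The background fixes only $g_*M^2$, so $M$ remains a parameter of the Lagrangian.
\item \emph{Validity of the golden rule.} Assumption (A1) requires $\Gamma_M\beta\lesssim1$. Reference~\cite{XueAsym} estimates $\Gamma_M\simeq10^{16}\GeV$, with a coefficient that the kinetics does not fix. Taken literally, this restricts the thermal case to $M\gtrsim4\times10^{17}\GeV$. Lighter masses presuppose a smaller $\Gamma_M$, which does not affect \eqref{eq:Y} as long as the charge channel is fast.
\item \emph{Accuracy.} The background neglects the pressure of the pairs, and we omit decays before the $\mathcal M$-episode. We estimate that these change the thermal yield by about ten per cent. Sections~\ref{sec:charge} and~\ref{sec:attractor} do not depend on the background or on the origin of $\mu$.
\item \emph{Back-reaction.} Couplings of the curvature to a current can destabilise the gravitational equations~\cite{ArbuzovaDolgov}. That question is set aside by (A3).
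\end{enumerate}

\appendix

\section{Stability of the attractor}\label{app:stab}

\paragraph{Without bias.} Set $\mu=\Gamma=0$ and fix the coefficients. The occupations are positive for $t>0$, since $\dot f_\pm>0$ at $f_\pm=0$. Define
\begin{equation}
  \xi(f)=\ln\frac{f\,(1+F)}{(1+f)\,F},\qquad \mathcal H=\sum_\pm\int_F^{f_\pm}\xi(f)\,\dd f\ge0 ,
\end{equation}
and $\xi_\pm=\xi(f_\pm)$. Using $S(2\Omega)F^2=S(-2\Omega)(1+F)^2$ in \eqref{eq:kin}, we obtain
\begin{equation}
  \dot{\mathcal H}=\frac{S(-2\Omega)}{4\Omega^2}\Big[(1+f_+)(1+f_-)(\xi_++\xi_-)\big(1-e^{\xi_++\xi_-}\big)+g^2\sum_\pm(1+f_\pm)^2\,\xi_\pm\big(1-e^{2\xi_\pm}\big)\Big].
\end{equation}
No term is positive, and for $g>0$ the sum vanishes only at $f_\pm=F$. The sublevel sets of $\mathcal H$ are bounded, so every solution converges to this point. The Jacobian there has the eigenvalues $-\Gamma_{M,p}$ and $-\lambda$ of \eqref{eq:rates}, both negative.

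\paragraph{With bias.} By the implicit function theorem, the fixed point persists for small $\mu$ and depends smoothly on it. It attracts a neighbourhood whose size is independent of $\mu$. Unbiased solutions that start in a given bounded set enter this neighbourhood within a bounded time. By continuous dependence on $\mu$, the biased solutions do so too, if $\mu$ is small enough. The symmetry $(\mu,f_+,f_-)\to(-\mu,f_-,f_+)$ makes $f$ even and $\Delta$ odd in $\mu$ at the fixed point. This justifies the error terms in \eqref{eq:Deq}.

\paragraph{With expansion and decays.} Both \eqref{eq:Pi} and \eqref{eq:lin} have the form $\dot y=-\nu(y-y_*)-\Gamma y$.
\begin{itemize}
\item For $y=f$, factorising $C$ as a difference of squares gives $y_*=F$ and
\[
 \nu=\frac{1+g^2}{4\Omega^2}\Big[\sqrt{S(2\Omega)}-\sqrt{S(-2\Omega)}\Big]\Big[\sqrt{S(-2\Omega)}\,(1+f)+\sqrt{S(2\Omega)}\,f\Big]>0,
\]
which equals $\Gamma_{M,p}$ at $f=F$.
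\item For $y=\Delta$, we have $\nu=\lambda$ and $y_*=2\mu\,\partial_EC/\partial_fC$. At $f=F$ the rate is positive, and $y_*=-2\mu\,\partial_\Omega F$.
\end{itemize}
For $\nu>0$, integrating the equation for $y-y_*$ gives
\begin{equation}
  |y-y_*|(t)\le|y-y_*|(t_0)\,e^{-\int_{t_0}^t\nu\,\dd\bar t}+\sup_{[t_0,t]}\frac{|\dot y_*|+\Gamma|y_*|}{\nu}.
\end{equation}
If $y_*$ changes on the Hubble time, the relative lag is of order $(H+\Gamma)/\nu$.

\section{Background integrals}\label{app:bg}

\paragraph{Early decays.} From \eqref{eq:b} and $N\propto a^3H^2$,
\begin{equation}
  [\ln(bN)]'=3-3\alpha+\Big[(b-3\alpha)\Big(1-\frac\epsilon b\Big)-4\varrho\Big].
\end{equation}
During the episode $b\ge2\epsilon$, $b-3\alpha\ge3.27\gamma$ and $4\varrho\le1.52\gamma$, so the bracket is positive. It is at most $0.1$ and scales roughly as $\gamma$, so its integral is only a few per cent. For non-decreasing $\beta$, Eq.~\eqref{eq:K} gives
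\begin{equation}
  K\le\gamma_\Lambda\int_0^Le^{-3(1-\alpha)s}\,\dd s=0.49 .
\end{equation}
In the thermal case, \eqref{eq:z} gives $z'\simeq3\alpha$. The integrand acquires the factor $1-3\alpha s/z_\Lambda$, and $K\simeq0.40$ for $z_\Lambda=36$. Over the range of Table~\ref{tab:thermal}, $1+K$ changes by less than five per cent.

\paragraph{Entropy.} Set $a_\Lambda=1$ and $\tau=\Gamma(t-t_\Lambda)$. After freeze-out $R=\rho_M/\mpl^2$ and $a^3\rho_M\propto e^{-\tau}$. The identity $\dd^2(a^2)/\dd t^2=a^2R/3$ then gives $a^2H\to VH_\Lambda$ at late times, where
\begin{equation}
  V=1+\frac{\alpha}{2\gamma_\Lambda}\int_0^\infty\frac{e^{-\tau}}{a}\,\dd\tau .
\end{equation}
The final radiation has $g_{\rm eff}=106.75$ degrees of freedom, so
\begin{equation}
  \Theta\equiv\frac{(a^3\rho_M)_\Lambda}{(a^3s)_\infty}=\frac{3\alpha}{4}\Big(\frac{90}{\pi^2g_{\rm eff}}\Big)^{1/4}\frac{(\mpl H_\Lambda)^{1/2}}{V^{3/2}}=\frac{1.55\times10^{13}\GeV}{V^{3/2}} .
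\end{equation}
Since $\epsilon_\Lambda\le\epsilon\le2$ after freeze-out,
\begin{equation}
  (1+2\tau/\gamma_\Lambda)^{1/2}\le a\le(1+\epsilon_\Lambda\tau/\gamma_\Lambda)^{1/\epsilon_\Lambda}.
\end{equation}
The resulting incomplete gamma functions give $2.05\le V\le2.22$, and hence $\Theta=(4.7$--$5.3)\times10^{12}\GeV$.

Within this range we adopt the value implied by the numerical background of Ref.~\cite{XueAsym}. For constant $\delta$, that reference finds $Y_Q=0.91\,T_{\rm RH}\delta/m$. In our notation this is $\Theta(1+K_0)\delta/m$, with $K_0\simeq\gamma_\Lambda/(3-\epsilon)\simeq0.09$. Thus $\Theta\simeq5.2\times10^{12}\GeV$.

\begin{thebibliography}{99}
\bibitem{CohenKaplan} A.~G.~Cohen and D.~B.~Kaplan, \emph{Thermodynamic generation of the baryon asymmetry}, Phys.\ Lett.\ B {\bf 199} (1987) 251; \emph{Spontaneous baryogenesis}, Nucl.\ Phys.\ B {\bf 308} (1988) 913.
\bibitem{Davoudiasl} H.~Davoudiasl, R.~Kitano, G.~D.~Kribs, H.~Murayama and P.~J.~Steinhardt, \emph{Gravitational baryogenesis}, Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 201301.
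\bibitem{Planck} Planck collaboration, \emph{Planck 2018 results. VI. Cosmological parameters}, Astron.\ Astrophys.\ {\bf 641} (2020) A6.
\bibitem{ADN} E.~V.~Arbuzova, A.~D.~Dolgov and V.~A.~Novikov, \emph{General properties and kinetics of spontaneous baryogenesis}, Phys.\ Rev.\ D {\bf 94} (2016) 123501.
\bibitem{DJR} A.~Dasgupta, R.~K.~Jain and R.~Rangarajan, \emph{Effective chemical potential in spontaneous baryogenesis}, arXiv:1808.04027.
\bibitem{Mandel} Y.~Mandel, \emph{Baryogenesis from the thermodynamic arrow of time: a transfer-function bound and an entropy-clock mechanism}, arXiv:2601.06302.
\bibitem{Hook} A.~Hook, \emph{Baryogenesis from Hawking radiation}, arXiv:1404.0113.
\bibitem{ModakSingleton} S.~K.~Modak and D.~Singleton, \emph{Baryogenesis via Hawking-like radiation in the FRW space-time}, arXiv:1410.6785.
\bibitem{DFRS} A.~Dolgov, K.~Freese, R.~Rangarajan and M.~Srednicki, \emph{Baryogenesis during reheating in natural inflation and comments on spontaneous baryogenesis}, hep-ph/9610405.
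\bibitem{Funakubo} K.~Funakubo, A.~Kakuto, S.~Otsuki and F.~Toyoda, \emph{Charge generation in the oscillating background}, hep-ph/0010266.
\bibitem{EnomotoMatsuda} S.~Enomoto and T.~Matsuda, \emph{Asymmetric preheating}, arXiv:1707.05310.
\bibitem{XueRate} S.-S.~Xue, \emph{Cosmic rate equation and massive particle--antiparticle pair production}, arXiv:2610.08597.
\bibitem{XueAsym} S.-S.~Xue, \emph{Particle--antiparticle asymmetry from charge separation at expanding horizons}, arXiv:2603.27257.
\bibitem{Clerk} A.~A.~Clerk, M.~H.~Devoret, S.~M.~Girvin, F.~Marquardt and R.~J.~Schoelkopf, \emph{Introduction to quantum noise, measurement, and amplification}, Rev.\ Mod.\ Phys.\ {\bf 82} (2010) 1155.
\bibitem{BdVS} D.~Boyanovsky, H.~J.~de~Vega and M.~Simionato, \emph{Non-equilibrium quantum plasmas in scalar QED: photon production, magnetic and Debye masses, and conductivity}, hep-ph/9909259.
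\bibitem{KarlinNovikoff} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific J.\ Math.\ {\bf 13} (1963) 1251.
\bibitem{GibbonsHawking} G.~W.~Gibbons and S.~W.~Hawking, \emph{Cosmological event horizons, thermodynamics, and particle creation}, Phys.\ Rev.\ D {\bf 15} (1977) 2738.
\bibitem{HarveyTurner} J.~A.~Harvey and M.~S.~Turner, \emph{Cosmological baryon and lepton number in the presence of electroweak fermion-number violation}, Phys.\ Rev.\ D {\bf 42} (1990) 3344.
\bibitem{ArbuzovaDolgov} E.~V.~Arbuzova and A.~D.~Dolgov, \emph{Problems of spontaneous and gravitational baryogenesis}, arXiv:1712.04627.
\end{thebibliography}

\end{document}
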